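\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.85cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\tp}[1]{{}^t#1}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
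\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qq}{\mathbf q}
\newcommand{\ii}{\mathsf i}

\title{Linking numbers of special cycles in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen showed that linking numbers with a null-homologous geodesic cycle in an arithmetic hyperbolic manifold form the holomorphic part of a Hilbert--Siegel modular form. We prove this for quadratic spaces $\V$ of arbitrary signatures, in every genus $m$. We compute the linking numbers modulo $\Z$: they are half-integers in the hyperbolic case and can be transcendental in general. For anisotropic $\V$ of dimension at least $2m+2$ we remove the hypothesis that the cycle bounds, and we show that this range is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Kudla and Millson \cite{KM} proved that the intersection numbers of special cycles with a fixed compact cycle are the Fourier coefficients of a Siegel modular form. If the fixed cycle is replaced by a chain with boundary, intersection numbers become linking numbers and the series needs a non-holomorphic correction. In genus one this accounts for many indefinite theta functions \cite{Zwe,ABMP,FK1,FK2} and for the series of \cite{FM,BFIL}. In higher genus, the results known to us concern signature $(n,1)$ \cite{Liv,Roe,Ch1,Ch2}.

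The closest of these is Christensen's theorem \cite[Theorem 1.1]{Ch2}, on null-homologous geodesic cycles in arithmetic hyperbolic manifolds of odd dimension. That paper leaves three questions open. Does the theorem hold in other signatures? Are the linking numbers of cycles which meet always half-integers? Does any modularity survive if the cycle does not bound? We answer the first two in general, and the third for compact quotients, the setting in which it was asked.

\subsection*{Results}

Let $(\V,Q)$ be a non-degenerate quadratic space of dimension $N$ over a totally real field $F$, with signatures $(p_1,q_1),\dots,(p_r,q_r)$. Put $k=N/2$ and $q=\sum q_i$. We assume only that $q\ge1$. Let $M=\Gamma\backslash\D$ be a torsion-free arithmetic quotient of the symmetric space of $\V$. Fix a genus $m\geq1$ and a function $\varphi_f\in\mathscr S(\V(\A_f)^m)^\Gamma$.

These data give special cycles $c(T)$ of codimension $mq$, the Kudla--Millson theta series $\sum_T\Theta_\varphi(T,a)\qq^T$, and transgression forms $\Theta_\psi(T,a)$. Here $\operatorname{Im}\tau=a\,\tp a$; the definitions are in Section \ref{sec:forms}. A \emph{geodesic cycle} is an integral combination of closed, oriented, totally geodesic immersed submanifolds of dimension $mq-1$. It may meet the special cycles in any way. For a geodesic cycle $c$ put
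\[
G^*(\tau;c)=\sum_{T\in\Sym_m(F)}\beta(T,a;c)\qq^T,\qquad
\beta(T,a;c)=-\int_1^\infty\int_c\Theta_\psi(T,ta)\frac{dt}t .
\]
If $s$ is a smooth singular chain with $\partial s=c$, put
\[
I(\tau;s)=\sum_T\iota(T;s)\qq^T,\qquad \iota(T;s)=\lim_{t\to\infty}\int_s\Theta_\varphi(T,ta).
\]
In the hyperbolic case $q=1$ these are the series of \cite{Ch2}, up to the sign convention for $\beta$.

\begin{theorem}\label{thm:main}
Let $c=\partial s$ be a geodesic cycle. The limit $\iota(T;s)$ exists, is independent of $a$, and vanishes unless $T\ge0$. Both series converge absolutely, and $I(\tau;s)+G^*(\tau;c)$ is modular of genus $m$ and weight $N/2$. If $\varphi_f$ runs through the cosets of $\mathbf L^m$ in its dual, for an even lattice $\mathbf L$, the resulting vector is modular of level $1$ for the Weil representation $\rho_{\mathbf L}$.
\end{theorem}

In \cite{Ch2} convergence comes from explicit orbital integrals, and singular $T$ do not contribute. Neither is available here. We use instead a cancellation under the geodesic symmetries of $\D$, and a uniform estimate from real analytic geometry.

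Each component $Z$ of the intersection of $c$ with a special cycle carries an excess bundle of rank $\dim Z+1$. Evaluate its Cheeger--Simons Euler character \cite{CS} on $Z$, and let $\hat e(T;c)\in\R/\Z$ be the weighted sum of these values over the components of index $T$. An explicit formula is given in \eqref{eq:ehat}.

\begin{theorem}\label{thm:values}
Let $\varphi_f$ be $\Z$-valued and $c=\partial s$. Then $\iota(T;s)\equiv\hat e(T;c)\bmod\Z$ for all $T$. Moreover:
\begin{enumerate}[(a),font=\upshape]
\item if $T>0$ and $c$ misses $c(T)$, then $\iota(T;s)$ is the intersection number of $s$ and $c(T)$;
\item if all $q_i\le1$, then $2\iota(T;s)$ is an integer, with the same parity as the weighted number of isolated intersection points of index $T$;
\item for $F=\Q$, signature $(3,2)$ and $m=1$, there are examples with $\iota(T;s)$ transcendental.
\end{enumerate}
\end{theorem}

The series $G^*(\tau;c)$ converges whether or not $c$ bounds. Call a holomorphic function $H$ a \emph{holomorphic part} for $G^*(\tau;c)$ if $H+G^*(\tau;c)$ is modular of weight $k$. For compact $M$, with Green operator $\mathsf G$, put
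\[
\ell(T;c)=\lim_{t\to\infty}\int_c d^*\mathsf G\,\Theta_\varphi(T,ta).
\]
This is the Gauss linking integral $\int_cd^*\mathsf G\,\delta_{c(T)}$, regularized in the same way as $\iota(T;s)$.

\begin{theorem}\label{thm:all}
Let $\V$ be anisotropic with $N\ge2m+2$, and let $c$ be any geodesic cycle.
\begin{enumerate}[(a),font=\upshape]
\item The limit $\ell(T;c)$ exists and is independent of $a$, and $\sum_{T\ge0}\ell(T;c)\qq^T$ is a holomorphic part for $G^*(\tau;c)$.
\item Suppose also that $q=1$, or that $\V$ is positive definite at some real place. If $\varphi_f$ is $\Z$-valued, there are a holomorphic part $\sum_{T\geq 0} b(T)\qq^T$ and an integer $b_0\geq1$ with $b(T)\equiv\hat e(T;c)\bmod b_0^{-1}\Z$ for all $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $F\ne\Q$, $q=1$, $N\geq 2$ and $m\le N\le2m+1$. Then there are $\Gamma$, $\varphi_f$ and a special cycle $c$ of dimension $m-1$ such that $G^*(\tau;c)$ has no holomorphic part.
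\end{theorem}

The series $S(\tau;\hat c)$ of pairings of differential characters in \cite{Ch2} differs from $\pm G^*(\tau;c)$ by a modular function. It is therefore modular modulo $\Z$ exactly when $G^*(\tau;c)$ has a holomorphic part with integer coefficients. For closed hyperbolic $n$-manifolds and special cycles which do not bound, the answer to the closing question of \cite{Ch2} is thus negative in general when $n\le2m$. It is positive when $n\ge2m+1$, if one multiplies $\hat c$ by a nonzero integer and allows a congruence level.

The case $N=2m+2$, $F\neq\Q$ of Theorem \ref{thm:all} uses Arthur's classification \cite{Art}, whose remaining inputs are supplied by the preprints \cite{AGIKMS,HD}. Nothing else here depends on it.

\subsection*{Outlook}

We do not control the level or the integer $b_0$ in Theorem \ref{thm:all}(b), and we do not treat cycles that fail to bound when $\V$ is isotropic. In Theorem \ref{thm:main} the manifold may be non-compact, but the chain may not: the integral over a whole modular curve is Zagier's non-holomorphic Eisenstein series \cite{Fun}, although there is no boundary.

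\subsection*{Notation}

We write $F_\infty=F\otimes\R$, and traces of matrices over $F_\infty$ include the sum over the real places $\sigma_1,\dots,\sigma_r$. Inequalities such as $T\ge0$ are meant at every real place. For $\tau\in\mathfrak H_m^r$ we put $\qq^T=e^{2\pi i\tr(T\tau)}$ and $v=\operatorname{Im}\tau=a\,\tp a$, with $a$ in the identity component $\GL_m^+(F_\infty)$. For a tuple $X$ we put $Q(X)=\frac12((X_l,X_{l'}))$. \emph{Modular} means transforming with parallel weight under some congruence subgroup of $\Sp_m(F)$ or of its metaplectic cover. The letter $\delta$ denotes small positive constants.

\section{Special cycles and special forms}\label{sec:forms}

\subsection{Symmetric spaces}

Let $V_\infty=\bigoplus V^{(i)}$ be the sum of the real completions of $\V$. Let $\D$ be the space of $z=\bigoplus z_i$ with $z_i\subset V^{(i)}$ negative definite of dimension $q_i$, with the metric given by the trace form on each $\mathfrak{so}(V^{(i)})$. We take $\Gamma$ inside the identity component $G^0$ of $\prod\OO(V^{(i)})$.

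Let $E\to\D$ be the bundle of rank $mq$ with fiber $z^m$, metric $|y|^2=-2\sum_l(y_l,y_l)$ and invariant connection $\nabla$. Fix an orientation of $E$. An element $g\in\prod\OO(V^{(i)})$ multiplies it by a sign $\epsilon(g)$. The group $\GL_m^+(F_\infty)$ acts on $E$ on the right by parallel automorphisms.

Orthogonal projection of $X\in V_\infty^m$ gives a section $u_X$ of $E$. Its zero locus $\D_X=\{z:z\perp X\}$ is empty or a complete totally geodesic submanifold, and it is empty unless $Q(X)\geq0$. Put
\[
\mathcal S_T=\{X\in\V(F)^m:Q(X)=T,\ \varphi_f(X)\ne0\}.
\]
For $T>0$ the special cycle is $c(T)=\sum_{X\in\Gamma\backslash\mathcal S_T}\varphi_f(X)\,\Gamma_X\backslash\D_X$, co-oriented by $\nabla u_X$. The majorant at $z$ satisfies
\begin{equation}\label{eq:maj}
\|X\|_z^2=2\tr Q(X)+|u_X(z)|^2,\qquad |u_X(z)|^2\le2\|X\|_z^2 .
\end{equation}

Let $\varsigma_z$ act by $-1$ on $z$ and by $+1$ on $z^\perp$. It induces the geodesic symmetry at $z$, and $\epsilon(\varsigma_z)=(-1)^{mq}$. It fixes $X$ if $z\in\D_X$.

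A connected geodesic cycle has the form $C=\Gamma'\backslash\D'$, with $\D'\subset\D$ complete and totally geodesic and $\Gamma'\subset\Gamma$. In arguments which are additive in $c$ we take $c$ of this form.

\subsection{Special forms}

In an oriented orthonormal frame, with fiber coordinates $y_b$ and curvature matrix $R$, the Mathai--Quillen form \cite{MQ} of $E$ is
\begin{equation}\label{eq:MQ}
U=e^{-\pi|y|^2}\sum_{|J|\text{ even}}\sgn(J,J^c)\Pf(R_J/2\pi)\wedge(\nabla y)_{J^c}.
\end{equation}
It is closed, has integral $1$ on each fiber, and is multiplicative for parallel orthogonal sums. For $A\in M_m(F_\infty)$ let $\ii_A$ and $\mathcal L_A$ be contraction and Lie derivative for the vertical field $y\mapsto yA$. Following \cite{Gar,GS,Bra}, put
\[
\varphi^0(X)=u_X^*U,\qquad\psi_A^0(X)=u_X^*(\ii_AU),\qquad\psi^0=\psi^0_1 .
\]
For $\phi^0$ any of these forms, $g^*\phi^0(gX)=\epsilon(g)\phi^0(X)$. Put
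\[
\phi(X)=e^{-2\pi\tr Q(X)}\phi^0(X),\qquad \Theta_\phi(T,a)=\sum_{X\in\mathcal S_T}\varphi_f(X)\phi^0(Xa).
\]
By \eqref{eq:maj}, $\phi$ is a polynomial times $e^{-\pi\|X\|_z^2}$. Hence $\Theta_\phi(\tau)=\sum_T\Theta_\phi(T,a)\qq^T$ converges normally. For $\phi=\varphi,\psi$ the coefficients depend only on $v$.

Write $\partial_Af(a)=\frac d{d\lambda}f(ae^{\lambda A})|_{\lambda=0}$. Cartan's formula gives $\mathcal L_AU=d\ii_AU$ and $\mathcal L_A\ii_1U=\mathcal L_1\ii_AU+d\ii_A\ii_1U$. Therefore
\begin{equation}\label{eq:trans}
\partial_A\Theta_\varphi(T,a)=d\Theta_{\psi_A}(T,a),\qquad
\partial_A\int_c\Theta_\psi(T,a)=\partial_1\int_c\Theta_{\psi_A}(T,a).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $K\subset\D$ be compact. Only finitely many $\D_X$ with $X\in\mathcal S_T$ meet $K$. The sum of $|\phi^0(tXa)|$ over the other $X\in\mathcal S_T$ is $O(e^{-\delta t^2})$ on $K$ as $t\to\infty$, locally uniformly in $a$. The same holds for all derivatives.
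\end{lemma}

\begin{proof}
The set $\mathcal S_T$ lies in a lattice, so \eqref{eq:maj} gives the first claim. For the other $X$ it gives $|u_{Xa}|^2\ge\delta(1+\|X\|^2)$ on $K$, and the rest follows.
\end{proof}

\subsection{The Fock model}\label{sec:fock}

Fix $z_0\in\D$, and take orthonormal coordinates $x_{\alpha l}$ on $(z_0^\perp)^m$ and $x_{\mu l}$ on $z_0^m$ for the majorant. Each index $\alpha$ or $\mu$ belongs to a real place, and contractions over such an index are taken within one place. Let $\zeta_{\alpha l}$ and $w_{\mu l}$ be the operators $2^{-1/2}(x-\frac1{2\pi}\partial_x)$ for $x=x_{\alpha l}$ and $x=x_{\mu l}$. We identify a polynomial in them with its value on the Gaussian. In the standard basis $\xi_{\alpha\mu}$ of $T^*_{z_0}\D$, the coordinates $y_{\mu l}=\sqrt2x_{\mu l}$ of $u_X$ and the curvature satisfy
\[
\nabla y_{\mu l}=\sqrt2\sum_\alpha x_{\alpha l}\xi_{\alpha\mu},\qquad R_{\mu\mu'}=-\sum_\alpha\xi_{\alpha\mu}\wedge\xi_{\alpha\mu'} .
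\]
Put $D_{\mu l}=\sum_\alpha\zeta_{\alpha l}\xi_{\alpha\mu}$. Expanding a product of the $D_{\mu l}$ by the Leibniz rule gives the Pfaffian sum \eqref{eq:MQ} over the indices that occur. Hence at $z_0$
\begin{equation}\label{eq:fock}
\varphi=\bigwedge_{l,\mu}D_{\mu l},\qquad
\psi_A=\sum_{\mu,l,l'}A_{l'l}\,w_{\mu l'}\frac{\partial\varphi}{\partial D_{\mu l}},
\end{equation}
where $A$ is taken at the place of $\mu$ and the derivative deletes a factor, with its sign. The first identity is Branchereau's theorem \cite{Bra} that $\varphi$ is the Kudla--Millson form.

Let $\omega$ be the Weil representation and $K'$ the metaplectic cover of $\mathrm U(m)^r$. At $\sigma_i$ the Gaussian has $K'$-type $\det^{(p_i-q_i)/2}$. The $\zeta_{\alpha l}$ transform by the standard representation, and the $w_{\mu l}$ by its dual. So $\varphi$ has type $\det^k$, and $\Theta_\varphi(\tau)$ is modular of weight $k$ \cite{KM}. More precisely, slashing by $\gamma\in\Sp_m(F)$ replaces $\varphi_f$ by $\omega(\gamma)^{-1}\varphi_f$, which is also the vector-valued transformation law. The $\psi_A$ with $A$ complex, symmetric and supported at $\sigma_i$ lie in the $K'$-type with highest weight
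\begin{equation}\label{eq:type}
(k,\dots,k,k-2)\text{ at }\sigma_i,\qquad(k,\dots,k)\text{ at the other places.}
\end{equation}

\section{Non-holomorphic series}

\subsection{Cancellation}

The vectors whose cycles meet $c$ contribute nothing to $G^*$.

\begin{lemma}\label{lem:sym}
If $X\in\mathcal S_T$ and $\D_X$ meets $\D'$, then $\int_{\Gamma'_X\backslash\D'}\psi_A^0(Xa)=0$ for all $A$ and $a$.
\end{lemma}

\begin{proof}
The integral converges absolutely, since it unfolds part of a normally convergent series on $C$. Write $\psi_A^0(Xa)|_{\D'}=f\vol$. The intersection $Z=\D'\cap\D_X$ is complete and totally geodesic, so the nearest-point projection $p:\D'\to Z$ is a smooth fibration.

For $z\in Z$, the symmetry $\varsigma_z$ fixes $Xa$ and preserves $\D'$, $Z$ and $p^{-1}(z)$. It multiplies $\psi^0_A(Xa)$ by $(-1)^{mq}$ and $\vol$ by $(-1)^{mq-1}$. Thus $f\circ\varsigma_z=-f$. It also preserves the Jacobian of $p$ and the measure on $p^{-1}(z)$. In the coarea formula for $p$, every fiber therefore contributes zero.
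\end{proof}

\begin{proposition}\label{prp:beta}
For every geodesic cycle $c$ the integral $\beta(T,a;c)$ converges, $\beta(T,ta;c)\to0$ as $t\to\infty$, and
\[
\partial_A\beta(T,a;c)=\int_c\Theta_{\psi_A}(T,a).
\]
\end{proposition}

\begin{proof}
Split $\mathcal S_T$ into $\Gamma'$-orbits. Lemmas \ref{lem:sym} and \ref{lem:decay} give $\int_c\Theta_{\psi_A}(T,ta)=O(e^{-\delta t^2})$, locally uniformly in $a$. The case $A=1$ proves the first two claims. By \eqref{eq:trans},
\[
-\partial_A\int_1^{t_0}\int_c\Theta_\psi(T,ta)\frac{dt}t=\int_c\Theta_{\psi_A}(T,a)-\int_c\Theta_{\psi_A}(T,t_0a).
\]
Let $t_0\to\infty$, using the local uniformity.
\end{proof}

\subsection{Convergence}

The constant $\delta$ above depends on $T$. To sum over $T$ we need a bound that does not deteriorate as $\D_X$ approaches $\D'$.

\begin{lemma}\label{lem:unif}
Let $K\subset\D'$ be compact. Uniformly in $X\in V_\infty^m$,
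\[
\int_1^\infty\int_K\bigl|\psi^0(tX)|_{\D'}\bigr|\frac{dt}t\ll_K\exp\Bigl(-\frac{3\pi}4\min_K|u_X|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Choose global analytic coordinates $x$ on $\D'$, a closed cube $B$ with $K$ in its interior, and an analytic orthonormal frame of $E|_{\D'}$. Define $h_X:[1,\infty)\times B\to E$ by $h_X(t,x)=tu_X(x)$. Then $h_X^*U=\frac{dt}t\wedge\psi^0(tX)$.

By \eqref{eq:MQ}, $U$ is a sum over $B$ of terms $f\,dy_J\wedge dx_{J'}$ with $|J|+|J'|=mq$ and $|f|\ll e^{-3\pi|y|^2/4}e^{-\pi|y_J|^2/8}$. It thus suffices to bound
\[
\int_{[1,\infty)\times B}\bigl|h_X^*(e^{-\pi|y_J|^2/8}dy_J\wedge dx_{J'})\bigr|=\int e^{-\pi|y_J|^2/8}\,n_X(y_J,x_{J'})\,dy_J\,dx_{J'} .
\]
This identity is the area formula, where $n_X$ counts the interior regular points in a fiber of $(y_J,x_{J'})\circ h_X$. Such points are isolated in the fiber.

The map $h_X$ is polynomial in $(t,X)$ and analytic in $x$ near $B$. So the fibers form a globally subanalytic family with parameters $(X,y_J,x_{J'})$. By Gabrielov's theorem, the members of such a family have a bounded number of connected components \cite{vdDM}. Hence $n_X$ is bounded independently of $X$. As $x_{J'}$ ranges over a bounded set, the lemma follows.
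\end{proof}

By \eqref{eq:maj} we have $|\qq^{Q(X)}|e^{-3\pi|u_{Xa}(z)|^2/4}\le e^{-\pi\|Xa\|_z^2/2}$. Taking for $K$ a compact set which covers $C$, we obtain
\begin{equation}\label{eq:bound}
\sum_T|\beta(T,a;c)\qq^T|\ll\sum_{X\in\V(F)^m}|\varphi_f(X)|e^{-\delta\|Xa\|^2}.
\end{equation}
So $G^*(\tau;c)$ converges absolutely, and is bounded on every region $v\ge v_0>0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:trans}, Stokes' theorem and Proposition \ref{prp:beta}, every $\partial_A$ annihilates
\[
\int_s\Theta_\varphi(T,a)-\beta(T,a;c).
\]
This function of $a$ is therefore constant. Replacing $a$ by $ta$ and letting $t\to\infty$ shows that $\iota(T;s)$ exists and equals the constant. It vanishes unless $T\ge0$, by Lemma \ref{lem:decay}. Summing over $T$ and using \eqref{eq:bound}, we find that $I$ converges absolutely and that $I(\tau;s)+G^*(\tau;c)=\int_s\Theta_\varphi(\tau)$. The transformation laws are those of $\Theta_\varphi$.
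\end{proof}

\section{Linking numbers}

\subsection{Excess bundles}

Let $\varphi_f$ be $\Z$-valued and fix $T$. Consider the coverings $\widetilde M=\Gamma\backslash(\D\times\mathcal S_T)$ of $M$ and $\widetilde C=\Gamma'\backslash(\D'\times\mathcal S_T)$ of $C$, with components weighted by $\varphi_f$. The $u_X$ define a single section $u$ of $E$ over $\widetilde M$. By Lemma \ref{lem:decay} its zero set on $\widetilde C$ is compact. It is thus a finite disjoint union of closed manifolds $Z_X=\Gamma'_X\backslash(\D'\cap\D_X)$.

At $z\in\D_X$ the kernel of $\nabla u_X$ is $T_z\D_X$, by the formula for $\nabla y$ in Section \ref{sec:fock}. So $\nabla u$ identifies the normal bundle of $Z=Z_X$ in $\widetilde C$ with a subbundle $\mathcal N\subset E|_Z$. This subbundle is parallel. Indeed, parallel transport along a geodesic of $\D'\cap\D_X$ is given by transvections, and these fix $X$ and preserve $\D'$. The \emph{excess bundle} $\mathcal W=\mathcal N^\perp$ is then also parallel. Its rank is $\dim Z+1$, so it has a unit section $\nu$.

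A local orientation of $Z$ orients $\mathcal N$ and $\mathcal W$ through $T\D'\cong TZ\oplus\mathcal N$ and $E=\mathcal W\oplus\mathcal N$. With $U_{\mathcal W}$ the Mathai--Quillen form of $\mathcal W$, put
\[
\tw(Z,\nu)=\int_{[0,\infty)\times Z}\bigl((\lambda,z)\mapsto\lambda\nu(z)\bigr)^*U_{\mathcal W}.
\]
Reversing the local orientation changes two signs, so the integral is defined even if $Z$ is not orientable. Changing $\nu$ changes it by a period of the Thom class, which is an integer. The class of $-\tw(Z,\nu)$ in $\R/\Z$ is the value on $Z$ of the Euler character of $\mathcal W$. We define, for any geodesic cycle,
\begin{equation}\label{eq:ehat}
\hat e(T;c)=-\sum_{X\in\Gamma'\backslash\mathcal S_T}\varphi_f(X)\tw(Z_X,\nu)\bmod\Z .
\end{equation}

Extend $\nu$ by parallel transport along normal geodesics. Multiply it by a cutoff with values in $[0,1]$ which equals $1$ near the $Z_X$ and is supported in thin tubes around them. At the point $\exp_zx$ of a tube we have $u=\nabla_xu+O(|x|^2)$, with $\nabla_xu\perp\nu(z)$. Hence
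\begin{equation}\label{eq:lower}
|u+\lambda\nu|\ge\delta(|x|+\lambda),\qquad0\le\lambda\le1 .
\end{equation}
In particular $u+\nu$ has no zero on $\widetilde C$. Let $\tilde s$ be the weighted preimage of $s$ in $\widetilde M$. Let $P$ be the chain $[0,1]\times\widetilde C\to E$ given by $u+\lambda\nu$. The boundary of $u(\tilde s)+P$ is $(u+\nu)(\widetilde C)$, so this chain has an intersection number $\lk_\nu\in\Z$ with the zero section.

\begin{proposition}\label{prp:twist}
We have $\iota(T;s)=\lk_\nu-\sum_X\varphi_f(X)\tw(Z_X,\nu)$.
\end{proposition}

\begin{proof}
Take $a=1$, and let $U_t$ be the pullback of $U$ under multiplication by $t$. Then $\iota(T;s)=\lim\int_{u(\tilde s)}U_t$.

First, $\int_{u(\tilde s)+P}U_t\to\lk_\nu$. Indeed, $P$ is degenerate off the support of $\nu$, and Lemma \ref{lem:decay} lets us discard all but finitely many simplices. By the Thom isomorphism, what remains is homologous, relative to the complement of the zero section, to a sum of fiber discs of total multiplicity $\lk_\nu$. The form $U_t$ is closed, it tends to zero on compact subsets of that complement, and its integral over a fiber disc tends to $1$.

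Next, in the integral of $U_t$ over the part of $P$ near $Z$, substitute $(\lambda/t,x/t)$ for $(\lambda,x)$. We obtain the integral of the pullback of $U$ by
\[
(\lambda,z,x)\mapsto t\,u(\exp_z(x/t))+\lambda\,\nu(\exp_z(x/t)).
\]
These maps converge in $C^1_{\rm loc}$ to $\lambda\nu(z)+\nabla_xu$. Their first derivatives are $O(1+\lambda+|x|)$, and their norms are at least $\delta(\lambda+|x|)$ by \eqref{eq:lower}. Dominated convergence applies. Over $Z$ we have $U=U_{\mathcal W}\wedge U_{\mathcal N}$, and integration over the fibers of $\mathcal N$ leaves $\tw(Z,\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}

The congruence and (a) follow from Proposition \ref{prp:twist}.

(b): If all $q_i\le1$, then $E$ has a global parallel frame on $M$. The parallel subbundle $\mathcal W$ then has one as well, and we take $\nu$ parallel. In this frame $U_{\mathcal W}=e^{-\pi|y|^2}dy$, and $\lambda\nu$ moves along a line. So $\tw(Z,\nu)$ is $0$ if $\dim Z>0$, and $\pm\frac12$ if $Z$ is a point.

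(c): Let $x\mapsto x'$ be conjugation in $\Q(\sqrt2)$. Let $\V_0=\{x\in M_2(\Q(\sqrt2)):\tp x=x'\}$ with $Q=\det$, and let $\V=\V_0\oplus\Q X_0$ with $Q(X_0)=1$. Take for $\varphi_f$ the indicator function of a lattice containing $X_0$, and any $\Gamma$ fixing it. The matrix $g=\left(\begin{smallmatrix}1+\sqrt2&-1\\1&0\end{smallmatrix}\right)$ gives the isometry $\gamma:x\mapsto gx\,\tp{g'}$, which we extend to fix $X_0$.

After conjugating in $\SL_2(\R)^2$, the action of $\gamma$ on $\V_0\otimes\R=M_2(\R)$ is left multiplication by a positive diagonal matrix and right multiplication by a rotation. The angle $\chi$ of the rotation satisfies $2\cos\chi=1-\sqrt2$. Thus $\gamma$ translates along the geodesic $\D'$ formed by the negative planes
\[
z_t=\operatorname{diag}(e^t,e^{-t})\cdot\{\text{symmetric matrices of trace }0\},
\]
with holonomy on $E$ a rotation by $\pm\chi$. By Kazhdan's property (T), $\Gamma$ has finite abelianization. So some power $\gamma^j$ with $j\geq 1$ lies in $[\Gamma,\Gamma]$, and $c=\langle\gamma^j\rangle\backslash\D'$ bounds a chain $s$.

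The $z_t$ span $M_2(\R)$. For $T=1$, therefore, $Z_X$ is a point or empty unless $X=\pm X_0$. For each of these two vectors $Z_X=C$ and $\mathcal W=E|_C$. If $\nu,\nu'$ is an oriented orthonormal frame, \eqref{eq:MQ} gives $\tw(C,\nu)=\frac1{2\pi}\int_C\langle\nabla\nu,\nu'\rangle\equiv\pm j\chi/2\pi$. Hence
\[
\iota(1;s)\in\pm j\chi/\pi+\tfrac12\Z .
\]
The algebraic number $e^{i\chi}$ is not a root of unity, because $2\cos\chi$ has the conjugate $1+\sqrt2>2$. By the Gelfond--Schneider theorem $\chi/\pi$ is transcendental. \qed

\section{Cycles that do not bound}\label{sec:harm}

In this section $\V$ is anisotropic, so $M$ is compact. We write $\mathsf H$ for harmonic projection.

\subsection{Theta lifts of harmonic forms}

Let $\phi$ be an invariant Schwartz form on $\V(\A)^m$, and put $\theta(g',\phi)=\sum_X(\omega(g')\phi)(X)$ for $g'$ in the adelic metaplectic group. The \emph{lift} of a harmonic form $\eta$ by $\phi$ is the $L^2$-pairing $\Lambda(g')=\langle\theta(g',\phi),\eta\rangle$. For a highest weight $\kappa$ of $K'$ put
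\[
C(\kappa)=\sum_{i,l}\bigl((\kappa_l^{(i)}-l)^2-l^2\bigr).
\]
We write $C(k)$ when all entries equal $k$.

The lowering operators $L_A\in\mathfrak p^-$ are indexed by complex symmetric $A$. We normalize them so that, on a weight $k$ function $\sum b(T,a)\qq^T$ lifted to the group, $L_A$ acts along the Siegel parabolic by applying $\partial_A$ to each $b(T,a)$. In the Fock model $L_A$ is a multiple of $\sum A_{ll'}w_{\mu l}w_{\mu l'}$ plus terms that lower the degree. By \eqref{eq:fock}, the map $L_A\otimes\varphi\mapsto\psi_A$ is therefore $K'$-equivariant.

\begin{lemma}\label{lem:cas}
Let $\Lambda$ be the lift of a harmonic form $\eta$ by a $K'$-finite $\phi$.
\begin{enumerate}[(a),font=\upshape]
\item If $\sum_{X'\in\V(F)^{m-1}}(\omega(g')\phi)(X',0)$ is orthogonal to $\eta$ for all $g'$, then $\Lambda$ is cuspidal.
\item The Casimir operator acts on $\Lambda$ by $C(k)$.
\item A cusp form $f$ of $K'$-type $\kappa$ with this eigenvalue satisfies
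\[
\sum_A\|L_Af\|^2=(C(\kappa)-C(k))\|f\|^2,
\]
where the $L_A$ form an orthonormal basis for a suitable invariant inner product.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Integration over the long root subgroup attached to the last variable keeps only the terms with $Q(X_m)=0$, that is, $X_m=0$. So this integral of $\Lambda$ vanishes identically. A conjugate of that subgroup is central in the unipotent radical of every proper parabolic subgroup.

(b): In the Weil representation the Casimir operators of the two members of the dual pair differ by a constant \cite{Prz}. By Kuga's lemma the orthogonal one kills $\eta$. To find the constant, use the invariant functional $\phi\mapsto\phi(0)$. The functions $(\omega(g')\phi)(0)$ lie in a degenerate principal series with infinitesimal character $(k-1,\dots,k-m)$ at each real place, and its eigenvalue is $C(k)$.

(c): On vectors of type $\kappa$ the Casimir operator equals $C(\kappa)-\sum_AL_A^*L_A$, where $L_A^*\in\mathfrak p^+$ is the formal adjoint. Pair with $f$.
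\end{proof}

\begin{proposition}\label{prp:vanish}
Let $\eta$ be harmonic of degree $mq-1$, let $A$ be symmetric, and let $\Lambda_A$ be the lift of $\eta$ by $\psi_A\otimes\varphi_f$. If $q$ is odd, then $\Lambda_A$ is cuspidal. If $N\ge2m+2$, then $\Lambda_A=0$.
\end{proposition}

\begin{proof}
We first evaluate $\psi^0_A$ at $X=(X',0)$. Write $A=\left(\begin{smallmatrix}A'&b\\\tp b&*\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&b\\-\tp b&0\end{smallmatrix}\right)$. Then $XA=(X'A',0)+XB$, so
\[
\psi^0_A(X)=\pm\psi^0_{A'}(X')\wedge e+\psi^0_B(X),
\]
where $e$ is the Euler form of the tautological bundle of rank $q$.

The last term has an invariant primitive. To see this, let $\ii_b$ and $\mathcal L_b$ refer to the coordinate field $\partial/\partial y_b$. In a frame which is parallel at a given point, $\mathcal L_bU=-2\pi y_bU$ over that point. Hence $d\ii_b\ii_{b'}U=-2\pi(y_b\ii_{b'}-y_{b'}\ii_b)U$. Regarding $B$ as a parallel skew endomorphism of $E$, we get $d\sum B_{bb'}\ii_b\ii_{b'}U=-4\pi\ii_BU$.

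Now use the Iwasawa decomposition of $g'_\infty$, with triangular Levi part preserving the condition $X_m=0$. The factor in $K'$ changes $A$, and $g'_f$ changes $\varphi_f$. So the pairing in Lemma \ref{lem:cas}(a) is a multiple of a value of a lift $\Lambda_{A'}$ in genus $m-1$. The form being lifted is the contraction of $\eta$ with $e$, which is harmonic because $e$ is parallel. This pairing is zero if $m=1$. It is zero if $q$ is odd, since then $e=0$. If $N\ge2m+2$ it is zero by induction on $m$. In each case $\Lambda_A$ is cuspidal.

Let $N\ge2m+2$, and let $A$ be supported at $\sigma_i$. For the type \eqref{eq:type},
\[
C(\kappa)-C(k)=(k-2-m)^2-(k-m)^2=4(m+1-k).
\]
By Lemma \ref{lem:cas}(c), $\Lambda_A=0$ if $k>m+1$. If $k=m+1$, then $\Lambda_A$ is killed by $\mathfrak p^-$. For $F=\Q$, anisotropy and $q\geq 1$ leave two possibilities: $\V$ is negative definite and $\psi_A=0$, or $N=4$ and $m=1$. In the second, $\Lambda_A$ is a holomorphic cusp form of weight $0$, hence zero.

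Suppose finally that $F\neq\Q$, $k=m+1$ and $\Lambda_A\ne0$. We obtain a cuspidal representation $\pi$ of $\Sp_m(\A)$ whose real components are lowest weight modules with lowest types \eqref{eq:type}. They all have the infinitesimal character of the trivial representation. By \cite[Theorem 1.5.2]{Art}, $\pi$ has a parameter $\boxplus_j\,\mu_j\boxtimes S_{d_j}$. Its real localizations have regular integral infinitesimal character, so they are Adams--Johnson parameters. Each has exactly one irreducible summand of odd dimension, a character times some $S_{2m_0+1}$. By \cite{AMR}, its packet consists of modules $A_{\mathfrak q}$ with Levi subgroup $\prod\mathrm U(a_j,b_j)\times\Sp_{m_0}(\R)$. The odd summand comes from the unique global summand of odd dimension. Thus $m_0$ is the same at all real places.

At a place other than $\sigma_i$, the component of $\pi$ is a holomorphic discrete series. Its Levi subgroup is compact, so $m_0=0$. At $\sigma_i$ the algebra $\mathfrak q$ is therefore defined by a vector in $\R^m$ with no zero coordinate. The lowest type there is $\bigwedge^{\dim\mathfrak p^+-1}\mathfrak p^+$, which gives cohomology of Hodge type $(\dim\mathfrak p^+-1,0)$. The Hodge types of $A_{\mathfrak q}$ have the form $(R^++j,R^-+j)$ with $j\ge0$, where $R^\pm=\dim(\mathfrak u\cap\mathfrak p^\pm)$ and $\mathfrak u$ is the nilradical of $\mathfrak q$ \cite{VZ}. So $R^-=0$, which forces all coordinates to be positive. But then $R^+=\dim\mathfrak p^+$, a contradiction.
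\end{proof}

\subsection{Proof of Theorem \ref{thm:all}(a)}

For any form $\alpha$, the Hodge decomposition gives $\int_cd^*\mathsf Gd\alpha=\int_c\alpha-\int_c\mathsf H\alpha$. By \eqref{eq:trans} and Proposition \ref{prp:beta},
\begin{equation}\label{eq:obs}
\partial_A\Bigl(\beta(T,a;c)-\int_cd^*\mathsf G\,\Theta_\varphi(T,a)\Bigr)=\int_c\mathsf H\,\Theta_{\psi_A}(T,a).
\end{equation}
For symmetric $A$ the right side vanishes by Proposition \ref{prp:vanish}. The expression in brackets depends only on $v$, so it is constant. As in the proof of Theorem \ref{thm:main}, it equals $-\ell(T;c)$ and vanishes unless $T\geq0$. Hence
\[
\sum_T\ell(T;c)\qq^T+G^*(\tau;c)=\int_cd^*\mathsf G\,\Theta_\varphi(\tau),
\]
and the right side has the transformation laws of $\Theta_\varphi$. \qed

\section{Rationality}

We prove Theorem \ref{thm:all}(b) by the embedding trick of \cite{YZZ,Kud}. In those papers odd cohomology vanishes after enlarging $\V$. For hyperbolic manifolds the relevant cohomology does not vanish, so we also average over a genus.

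Let $\W$ be totally positive definite of large dimension, with $\dim\W\equiv N\bmod2$. Put $\V^+=\V\oplus\W$, $k^+=\frac12\dim\V^+$ and $\mathbf G=\OO(\V^+)$. Under our hypotheses, either $\V^+$ is definite at some place and hence anisotropic, or $F=\Q$, $N=4$ and $mq=1$. For compact open $K\subset\mathbf G(\A_f)$ put
\[
M^+=\mathbf G(F)\backslash\D^+\times\mathbf G(\A_f)/K,
\]
where $\D^+\supset\D\ni z_0$ is the symmetric space of $\V^+$. Forms and chains on $M^+$ are twisted by the orientation character $\epsilon$. A form of degree $mq-1$ is then a vector-valued function on $[\mathbf G]=\mathbf G(F)\backslash\mathbf G(\A)$ which satisfies
\begin{equation}\label{eq:odd}
\eta(g\varsigma_{z_0})=(-1)^{mq-1}(-1)^{mq}\eta(g)=-\eta(g).
\end{equation}

\begin{lemma}\label{lem:period}
If $\dim\W$ is large enough, then for every $K$ and every harmonic $\eta$ of degree $mq-1$ on $M^+$,
\[
\int_{[\OO(\W)]}\eta(hg)\,dh=0,\qquad g\in\mathbf G(\A).
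\]
\end{lemma}

\begin{proof}
Suppose that $mq=1$, where harmonic is to mean locally constant. By strong approximation for the spin group, $\eta$ factors through a finite abelian quotient of $\mathbf G(\A)$ given by determinants and spinor norms. By weak approximation $\mathbf G(\A_f)$ maps onto this quotient, and hence so does $\OO(\W)(\A_f)$ if $\dim\W\ge3$. The integral is then the mean of $\eta$, which vanishes by \eqref{eq:odd}.

Now let $\V^+$ be anisotropic. We show by induction on $j\le N$ that all lifts of $\eta$ in genus $j$ vanish. For $j=0$ this is \eqref{eq:odd}. For $j\geq1$ the lifts are cuspidal, by Lemma \ref{lem:cas}(a) and induction. By density and averaging, we may take the archimedean part of $\phi$ to be a polynomial in $\zeta,w,\xi$, of degree $mq-1$ in $\xi$, which transforms by $\epsilon$ under the stabilizer of $z_0$. Applying $\varsigma_{z_0}$ shows that it is odd in $w$.

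We bound the generators of this space of polynomials, in the manner of \cite{How}. By the first fundamental theorem for the orthogonal groups of the positive parts, $\phi$ is a polynomial in
\[
\sum_\alpha\zeta_{\alpha l}\zeta_{\alpha l'},\qquad D_{\mu l},\qquad R_{\mu\mu'},\qquad w_{\mu l}.
\]
The formal expressions in $D$ and $R$ of form degree $mq-1$ span a finite-dimensional representation $\mathcal A$ of $\prod\OO(q_i)$ which does not depend on $\W$. By Hilbert's theorem, the $\epsilon$-isotypic part of $\mathcal A\otimes\mathbb C[w]$ is finitely generated over the ring generated by the $\sum_\mu w_{\mu l}w_{\mu l'}$. Let $B$ bound the degree in $w$ of a set of generators, for all $j\le N$. It is independent of $\W$.

Multiplication by $\sum_\alpha\zeta_{\alpha l}\zeta_{\alpha l'}$ or by $\sum_\mu w_{\mu l}w_{\mu l'}$ agrees with the action of an element of $\mathfrak p^\pm$, up to terms of lower degree. By induction on the degree, our space is generated under the symplectic Lie algebra by its elements which are polynomials in $D,R,w$ of degree at most $B$ in $w$. These form a $K'$-stable subspace.

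Each $D_{\mu l}$ has square zero, so every weight $\kappa$ of this subspace satisfies $k^+-q-B\le\kappa_l^{(i)}\le k^+$. Some entry is less than $k^+$, because the degree in $w$ is odd. If $k^+>q+B+N$, it follows that $C(\kappa)<C(k^+)$. By Lemma \ref{lem:cas}(c) the lifts by the generators vanish, which completes the induction.

Let $X_0$ be a basis of $\V$. By Witt's theorem, the Fourier coefficient of index $Q(X_0)$ of a lift in genus $N$ unfolds to
\[
\int_{\OO(\W)(\A)\backslash\mathbf G(\A)}\Bigl\langle\phi(g^{-1}X_0),\int_{[\OO(\W)]}\eta(hg)\,dh\Bigr\rangle dg .
\]
This vanishes for every vector-valued Schwartz function $\phi$. Concentrating $\phi$ at a point of the orbit proves the lemma.
\end{proof}

For $\phi\in\mathscr S(\W(\A_f)^m)$ consider the genus theta series
\[
\vartheta_\phi=\int_{[\OO(\W)]}\sum_{Y\in\W(F)^m}\phi(h^{-1}Y)\qq^{Q(Y)}\,dh ,
\]
where the measure has total mass $1$.

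\begin{lemma}\label{lem:free}
There are finitely many $\Z$-valued $\phi_j$ such that the $\vartheta_{\phi_j}$ have no common zero on the Baily--Borel compactification at a common level.
\end{lemma}

\begin{proof}
The span of all $\vartheta_\phi$ is stable under $\Sp_m(F)$ and contains a form with constant term $1$. Its common zero set on the standard component $\mathfrak H_l^r$, $0\le l\le m$, is thus closed, proper and stable under the dense subgroup $\Sp_l(F)$ of $\Sp_l(F_\infty)$. So it is empty, and the same holds on every rational boundary component.

Given a point of the compactification of level $1$, choose a form that does not vanish at one point above it. Its translates under $\Sp_m(\mathcal O_F)$ span a finite-dimensional space without common zeros above a neighborhood of the point. Conclude by compactness, writing each $\phi$ that occurs as a combination of $\Z$-valued functions.
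\end{proof}

We work in the ring of formal series supported on $T\ge0$ in some lattice, which is an integral domain. Call a series \emph{bounded} if a nonzero integer multiple of it has coefficients in $\Z$. We use the following standard fact: the holomorphic Hilbert--Siegel forms of a given parallel integral weight, of all congruence levels together, are spanned by forms with coefficients in $\Z$ (see \cite{Sh1}, \cite[\S\S9--10]{Sh2}, and the $q$-expansion principle \cite[\S7.1.2]{Lan}). Consequently a form with rational coefficients is bounded, and any $\Q$-linear map $\mathbb C\to\mathbb C$, applied to coefficients, takes forms to forms.

\begin{proof}[Proof of Theorem \ref{thm:all}(b)]
Let $P=\sum_{T\geq0}\hat e(T;c)\qq^T$, with real representatives chosen and with $0$ represented by $0$. Let $\phi$ be $\Z$-valued. We first construct a holomorphic series $H_\phi$ such that
\begin{equation}\label{eq:Hphi}
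H_\phi+\vartheta_\phi G^*(\tau;c)\text{ is modular},\qquad H_\phi-\vartheta_\phi P\text{ is bounded}.
\end{equation}

Choose $K$ neat and fixing $\varphi_f\otimes\phi$. Take it so small that all groups $\mathbf G(F)\cap gKg^{-1}$ lie in the identity component at infinity. This is possible because, by Hilbert reciprocity, congruence conditions can force the spinor norm to be totally positive. Passing to a finite cover of $C$, we may assume $\Gamma'\subset K$.

Let $h$ run over $\OO(\W)(F)\backslash\OO(\W)(\A_f)/(K\cap\OO(\W)(\A_f))$. Each $\D'\times\{h\}$ gives a geodesic cycle $c_h$ in $M^+$. The restriction of a form to $\D$ is invariant under $\OO(\W)(F_\infty)$, so Lemma \ref{lem:period} shows that $\sum_hc_h$ has no nonzero harmonic period. A multiple of it therefore bounds.

On $\D$ we have $u_{X+Y}=u_X$ for $Y\in\W(F)^m$. So the series $G^*$ and $P$ for $c_h$ are those for $c$ multiplied by $\sum_Y\phi(h^{-1}Y)\qq^{Q(Y)}$. Theorems \ref{thm:main} and \ref{thm:values}, applied to each component of $M^+$, now give \eqref{eq:Hphi}.

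Let $H$ be the holomorphic part from (a). Then $f_\phi=\vartheta_\phi H-H_\phi$ is holomorphic and modular of integral weight $k^+$. It has moderate growth, being a difference of theta integrals. Choose a $\Q$-linear projection $\varpi:\mathbb C\to\mathbb C$ with kernel $\Q$. By \eqref{eq:Hphi},
\[
\vartheta_\phi\cdot\varpi(H-P)=\varpi(f_\phi).
\]
The meromorphic modular form $f=\varpi(f_\phi)/\vartheta_\phi$ is thus independent of $\phi$, provided $\vartheta_\phi\neq0$. By Lemma \ref{lem:free} it is a holomorphic modular form, and its expansion is $\varpi(H-P)$. (Compare Bruinier's argument in \cite{Kud}.) So $H-f$ is a holomorphic part, and $S=H-f-P$ has rational coefficients. Moreover
\[
\vartheta_\phi S=(f_\phi-\varpi(f_\phi))+(H_\phi-\vartheta_\phi P)
\]
is bounded.

Let $f_0$ be the theta series of a totally positive definite lattice of even positive rank. It has integer coefficients and constant term $1$, so its formal inverse has integer coefficients. Lemma \ref{lem:free} and the Nullstellensatz in the graded ring of modular forms show that some power of $f_0$ equals $\sum_j g_j\vartheta_{\phi_j}^2$, with forms $g_j$ of integral weight. Applying $1-\varpi$, we may take the $g_j$ rational, hence bounded. That power of $f_0$ times $S$ is then bounded, and hence so is $S$.
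\end{proof}

\section{Optimality of the range}

We keep the hypotheses of Theorem \ref{thm:sharp}, with $\sigma_1$ the indefinite place. Then $\V$ is anisotropic and $\D$ is a sheet of the hyperboloid $Q=-1$. We trivialize $E$ so that $u_X(z)=(X,z)\in\R^m$. With $\rho=\ii_1(dy_1\wedge\dots\wedge dy_m)$ we have $\psi^0(X)=e^{-\pi|u_X|^2}u_X^*\rho$.

\subsection{The obstruction}

\begin{lemma}\label{lem:obstruct}
If $G^*(\tau;c)$ has a holomorphic part, then $\int_c\mathsf H\,\Theta_\psi(T,a)=0$ for all $T$ and $a$.
\end{lemma}

\begin{proof}
Let $\mathcal F=H+G^*(\tau;c)$ be modular, and lift it to the group. Proposition \ref{prp:beta} and $K'$-equivariance give $L_A\mathcal F=\int_c\theta(\cdot,\psi_A\otimes\varphi_f)$. For $\gamma\in\Sp_m(F)$, it follows that $\mathcal F|_k\gamma$ differs by a holomorphic function from the series $G^*$ formed with $\omega(\gamma)^{-1}\varphi_f$. The difference is invariant under a congruence subgroup of the Siegel parabolic. Since $F\neq\Q$, Koecher's principle shows that it is bounded for $v\ge v_0>0$. By \eqref{eq:bound}, $\mathcal F$ has moderate growth.

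Put $f=\mathcal F-\int_cd^*\mathsf G\,\Theta_\varphi$. By \eqref{eq:obs}, $L_Af=\Lambda_A$ is the lift of the harmonic form representing $\alpha\mapsto\int_c\mathsf H\alpha$. It is cuspidal by Proposition \ref{prp:vanish}. Hence $f_1=\sum_AL_A^*\Lambda_A$ is a cusp form of type $\det^k$ with Casimir eigenvalue $C(k)$. Lemma \ref{lem:cas}(c) gives $L_Af_1=0$. Cusp forms decay rapidly, so we may integrate by parts:
\[
\|f_1\|^2=\sum_A\langle\Lambda_A,L_Af_1\rangle=0,\qquad\sum_A\|\Lambda_A\|^2=\langle f,f_1\rangle=0.\qedhere
\]
\end{proof}

Fix a basis $X_0$ of a subspace $\V'\subset\V$ with signature $(m-1,1)$ at $\sigma_1$, and put $T=Q(X_0)$. Fix a lattice $\mathbf L$, and let $\mathfrak n$ be a positive integer. Take for $\varphi_f$ the indicator function of $X_0+\mathfrak n\widehat{\mathbf L}^m$, and any $\Gamma$ fixing it.

For $X\in\mathcal S_T$ let $\D'_X=\D\cap\Span X$, oriented by $u_X^*\rho$. This is the special subspace attached to the totally positive definite space $X^\perp$. The group $\Gamma$ acts freely on $\mathcal S_T$ with finitely many orbits. For each representative $X$, the group $\Gamma\cap\SO(\Span X)$ is identified through $X$ with an arithmetic subgroup of $\SO(T)$. Let $\Delta$ be the intersection of these subgroups, and put
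\[
c'_X=\Delta\backslash\D'_X,\qquad c'=\sum_{X\in\Gamma\backslash\mathcal S_T}c'_X .
\]

\begin{lemma}\label{lem:null}
If every $G^*(\tau;c'_X)$ has a holomorphic part, then $c'$ is zero in $H_{m-1}(M,\R)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the harmonic form with $\langle\alpha,\eta\rangle=\int_{c'}\mathsf H\alpha$. Let $G_T$ be the identity component of $\SO(T^{(1)})$, viewed inside $\GL_m^+(F_\infty)$. Lemma \ref{lem:obstruct} and unfolding give
\[
0=\int_{\Delta\backslash G_T}\langle\Theta_\psi(T,h),\eta\rangle\,dh=\sum_X\int_{\Delta\backslash\D}\eta\wedge*\int_{G_T}\psi^0(Xh)\,dh .
\]
The map $(z',x)\mapsto\sqrt{1+Q(x)}\,z'+x$ exhibits $\D$ as a warped product of $\D'_X$ and the real space $X^\perp\subset V^{(1)}$. In these coordinates $u_X^*\rho$ is a positive function of $Q(x)$ times the volume form of $\D'_X$. Since $G_T$ is transitive on $\D'_X$, the same is true of the inner integral, with a rapidly decreasing function that depends only on $T$. Its Hodge dual is therefore pulled back from $X^\perp$.

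As $\eta$ is closed, its period on $c'_X\times\{x\}$ is independent of $x$. So the sum is a positive multiple of $\int_{c'}\eta=\|\eta\|^2$, and $\eta=0$.
\end{proof}

\subsection{A nonzero intersection number}

We now use the spinor norm method of Millson and Raghunathan \cite{MR}.

\begin{lemma}\label{lem:spin}
Let $Z_0$ be a tuple in $\V(F)$ which is linearly independent or spans $\V$. Suppose that its span is non-degenerate, with totally positive definite complement $\mathbf P$ of dimension at most $2$. If a rational tuple $Z$ with $Q(Z)=Q(Z_0)$ is close enough to $Z_0$ over $\A_f$, then $Z=gZ_0$ for some $g\in G^0$.
\end{lemma}

\begin{proof}
Put $b=-\det\mathbf P$ if $\dim\mathbf P=2$, and $b=-1$ otherwise. Then $b$ is totally negative. For each place $\mathfrak v$, let $\chi_{\mathfrak v}$ be the character of $\SO(\V_{\mathfrak v})$ given by the Hilbert symbol of the spinor norm with $b$. It is trivial on $\SO(\mathbf P_{\mathfrak v})$, whose spinor norms are norms from $F_{\mathfrak v}(\sqrt b)$. Choose a compact open $K\subset\SO(\V)(\A_f)$ on which all the $\chi_{\mathfrak v}$ are trivial.

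The orbit $KZ_0$ is open among the adelic tuples with Gram matrix $Q(Z_0)$. This follows from Witt's theorem over each $F_{\mathfrak v}$ and over almost all $\mathcal O_{\mathfrak v}$. If $Z\in KZ_0$, Witt's theorem over $F$ gives $Z=gZ_0$ with $g\in\SO(\V)(F)\cap K\SO(\mathbf P)(\A_f)$. Thus $\chi_{\mathfrak v}(g)=1$ at all finite places, and also at the definite real places. By Hilbert reciprocity the spinor norm of $g$ is positive at $\sigma_1$, which means that $g\in G^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:null}, it suffices to show that $c'$ is not null-homologous when $\mathfrak n$ is sufficiently divisible.

Let $X_0y_0$, with $y_0\in M_{m,m-1}(F)$, be a basis of a totally positive definite hyperplane of $\V'$. Let $Y''$ be a tuple of $m-1$ vectors of $\V'^\perp$ of maximal possible rank, and put $Y=X_0y_0+Y''$. Since $\dim\V'^\perp\le m+1$, the tuple $Z_0=(X_0,Y)$ satisfies the hypotheses of Lemma \ref{lem:spin}. The co-oriented submanifold $\D_Y$ has codimension $m-1$ and meets $\D'_{X_0}$ transversally in one point.

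Suppose that $X\in\mathcal S_T$ and $z\in\D'_X\cap\D_Y$. The projection of $Y$ to $\Span X$ is $Xy$, where $y=(2T)^{-1}(X,Y)$. We have
\[
0\le\tp yTy\le Q(Y)
\]
at every real place, because $Xy\perp z$ and $X^\perp$ is totally positive definite. As $\mathfrak n$ becomes more divisible, $y$ tends to $y_0$ over $\A_f$, uniformly in $X$. Since $F$ is discrete in $\A$, we get $\tp yTy=\tp{y_0}Ty_0$ for sufficiently divisible $\mathfrak n$.

Complete $y$ to a basis by the vector product $y^\times$ of its columns with respect to $T$. Then $h=(y,y^\times)(y_0,y_0^\times)^{-1}$ lies in $\SO(T)(F)$, sends $y_0$ to $y$, and is close to $1$ over $\A_f$. For $m=1$ take $h=1$. The tuple $(Xh,Y)$ has the same Gram matrix as $(X_0,Y)$ and is close to it. By Lemma \ref{lem:spin}, $(Xh,Y)=g(X_0,Y)$ with $g\in G^0$.

Since $\det h=1$, we have $\D'_{Xh}=\D'_X$ as oriented manifolds. So $g$ carries the intersection of $\D'_{X_0}$ and $\D_Y$ to that of $\D'_X$ and $\D_Y$, preserving its sign. All intersections of $c'$ with the closed cycle $\Gamma_Y\backslash\D_Y$ are therefore transverse and of the same sign, and there is at least one. Hence $c'$ is not null-homologous.
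\end{proof}

\end{document}
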